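\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\I{{\mathbf 1}}
\def\a{\alpha}
\def\d{\delta}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Poisson point processes: A short proof of the convex distance inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reitzner's convex distance inequality for Poisson point processes is reduced,
without any approximation, to a counting inequality on the discrete cube. The
resulting proof is elementary and self-contained and gives the optimal constant.
\end{abstract}

\section{Introduction and statement of results}

Talagrand's convex distance inequality \cite{Tal95} is one of the basic tools for
proving concentration of functions of independent random variables. With
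applications in stochastic geometry in mind, Reitzner \cite{Rei} established a
counterpart for Poisson point processes.

Let $E$ be a lcscH (locally compact second countable Hausdorff) space, and let
$\bar N(E)$ be the space of finite counting measures on $E$. Multiple points are
allowed. For $\xi,\nu \in \bar N(E)$ put
$\xi \backslash \nu = \sum_x (\xi(\{x\})-\nu(\{x\}))_+ \,\d_x$.
The {\it convex distance} from $\xi$ to a set $A \subset \bar N(E)$ is
\begin{equation}\label{def:dT}
d_T^\pi(\xi,A) = \sup_{\a}\ \inf_{\nu \in A} \int \a \, d(\xi \backslash \nu) ,
\end{equation}
where $\a$ runs through the functions $\a: E \to [0,\infty)$ with
$\int \a^2 \, d\xi \leq 1$. We write $A_s^\pi = \{\xi : d_T^\pi(\xi,A) \leq s\}$.
The second inequality in the following theorem is the main result of \cite{Rei}.

\begin{theorem}\label{th:main}
Let $\eta$ be a Poisson point process with finite intensity measure on a lcscH
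space $E$, and let $A \subset \bar N(E)$ be measurable and nonempty. Then
\begin{equation}\label{eq:moment}
\P(\eta \in A)\ \E\, e^{d_T^\pi(\eta,A)^2/4} \leq 1 .
\end{equation}
In particular, for all $s \geq 0$,
\begin{equation}\label{eq:LDI}
\P(\eta \in A)\, \P(\eta \notin A_s^\pi) \leq e^{-s^2/4} .
\end{equation}
\end{theorem}

For empty $A$ inequality (\ref{eq:LDI}) is trivial. Probability spaces are taken to
be complete, so that $d_T^\pi(\eta,A)$ is a random variable, see
Section~\ref{sec:dT}.

\bigskip
We know of three earlier approaches. Reitzner starts from Talagrand's inequality
for general product spaces, computes the distance it induces on binomial
processes, and passes to the Poisson limit. Bachmann and Peccati \cite{BaPe} avoid
the limit by means of Wu's modified logarithmic Sobolev inequality and the Herbst
argument, but obtain a smaller constant in the exponent. Gozlan, Herry and Peccati
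\cite{GHP} recover Reitzner's result from a transport-entropy inequality, which
holds also for $\sigma$-finite intensity measures. They tensorize Marton's
inequality, carry it over to binomial processes, and again pass to a limit.

The proof given here needs no inequality for general product spaces, no entropy or
transport inequality, and no limit theorem. The left hand side of
(\ref{eq:moment}) is an expectation over two independent copies of $\eta$. Given
the superposition of these copies, the only randomness left is one fair coin per
point, telling to which copy the point belongs. It is therefore enough to consider
the {\it uniform} measure on $\{0,1\}^n$. In this case a few lines of induction give
the constant $1/2$ in the exponent, and one application of the Cauchy--Schwarz
inequality turns it into the required $1/4$. The induction is carried out in
Section~\ref{sec:cube}, the rest in Section~\ref{sec:poisson}.

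The ingredients are classical. The inequality on the cube and the scheme of its
inductive proof are due to Talagrand \cite{Tal88}. Splitting a Poisson process by
coin tosses is the colouring theorem, see Kingman \cite[Section 5.1]{King}. The
idea of using an independent copy to replace Talagrand's general inequality by
the one on the cube appears in Panchenko's work \cite{Pan} on empirical processes.
What seems to be new is the observation that for Poisson processes such a
symmetrization yields the convex distance inequality itself, with the optimal
constant.

\section{The discrete cube}\label{sec:cube}

For a nonempty set $U \subset \{0,1\}^n$ of cardinality $|U|$ and for
$v \in \{0,1\}^n$ define
$$
D_U(v) = \min_{z \in \conv U} \| v-z \|_2^2 , \qquad
w_U(v) = |U| \, e^{D_U(v)/2} ,
$$
where $\conv U$ is the convex hull of $U$ in $\R^n$. Put $w_\emptyset = 0$. We will
use that
\begin{equation}\label{eq:elem}
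e^{t^2/2} \, (1-t)^{-(1-t)} \leq \frac{2+t}{2-t} \qquad \mbox{for } 0 \leq t < 1 .
\end{equation}
Indeed, the two sides agree at $t=0$, and their logarithmic derivatives are
$1+t+\log(1-t) \leq 1$ and $4/(4-t^2) \geq 1$.

\begin{theorem}[Talagrand \cite{Tal88}]\label{th:cube}
Every $U \subset \{0,1\}^n$ satisfies
$$ \sum_{v \in \{0,1\}^n} w_U(v) \leq 4^n . $$
\end{theorem}

\begin{proof}
We use induction on $n$, the cases $n=0$ and $U=\emptyset$ being trivial. Let
$U_j = \{u \in \{0,1\}^{n-1} : (u,j) \in U\}$ for $j=0,1$. After reflecting the
last coordinate if necessary, we have $|U_1| = (1-t)|U_0|$ with some
$t \in [0,1]$, and so $|U| = (2-t)|U_0|$. We claim that for $v \in \{0,1\}^{n-1}$
\begin{align}
w_U(v,0) &\leq (2-t)\, w_{U_0}(v) , \label{eq:lower} \\
w_U(v,1) &\leq (2+t) \big( t\, w_{U_0}(v) + (1-t)\, w_{U_1}(v) \big) . \label{eq:upper}
\end{align}
Summing over $v$ and using the induction hypothesis then gives the bound
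$(2-t)4^{n-1} + (2+t)4^{n-1} = 4^n$.

Inequality (\ref{eq:lower}) holds since $D_U(v,0) \leq D_{U_0}(v)$. For $t=1$,
inequality (\ref{eq:upper}) holds since $D_U(v,1) \leq 1 + D_{U_0}(v)$ and
$e^{1/2} \leq 3$. For $t<1$ let $z_j$ be the point of $\conv U_j$ nearest to $v$.
Then $t(z_0,0) + (1-t)(z_1,1)$ lies in $\conv U$, and by convexity of the squared
norm
$$ D_U(v,1) \leq t^2 + t D_{U_0}(v) + (1-t) D_{U_1}(v) . $$
As $|U_0|^t |U_1|^{1-t} = (1-t)^{1-t} |U_0|$, this means
$$
w_U(v,1) \leq (2-t)\, e^{t^2/2} (1-t)^{-(1-t)} \ w_{U_0}(v)^t \, w_{U_1}(v)^{1-t} .
$$
Now (\ref{eq:upper}) follows from (\ref{eq:elem}) and the inequality between the
geometric and the arithmetic mean.
\end{proof}

\section{Poisson point processes}\label{sec:poisson}

Given $x_1, \dots, x_n \in E$, not necessarily distinct, and $u \in \{0,1\}^n$ we
write
$$ \xi_u = \sum_{i=1}^n u_i \d_{x_i} , \qquad \bar u = (1-u_1, \dots, 1-u_n) . $$
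Let $\mu$ be the intensity measure of $\eta$ and $\lambda = \mu(E)$. The process
$\eta$ is distributed as a Poisson number of iid points
\cite[Proposition 3.5]{LaPe}, that is, for measurable $f \geq 0$
$$
\E f(\eta) = e^{-\lambda} \sum_{k=0}^\infty \frac 1{k!}
\int_{E^k} f(\d_{x_1} + \dots + \d_{x_k}) \, d\mu^k .
$$
Multiply two such series and collect the terms with $n$ points in total. Since
$\mu^n$ is invariant under permutations, and since $\binom nk$ vectors
$u \in \{0,1\}^n$ have exactly $k$ ones, we get
\begin{equation}\label{eq:split}
\E f(\eta) \ \E g(\eta) = e^{-2\lambda} \sum_{n=0}^\infty \frac 1{n!}
\int_{E^n} \sum_{u \in \{0,1\}^n} f(\xi_u)\, g(\xi_{\bar u}) \, d\mu^n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $f(\xi) = \I(\xi \in A)$ and $g(\xi) = e^{d_T^\pi(\xi,A)^2/4}$. We show that the
integrand in (\ref{eq:split}) is at most $2^n$. Fix $x_1, \dots, x_n$ and put
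$U = \{u \in \{0,1\}^n : \xi_u \in A\}$. If $U$ is empty the integrand vanishes, so
assume that it is not.

Let $v \in \{0,1\}^n$, and let $\a \geq 0$ satisfy $\int \a^2 \, d\xi_v \leq 1$. The
vector $a$ with coordinates $a_i = \a(x_i) v_i$ then has $\|a\|_2 \leq 1$. The
positive part is subadditive, so for every $u \in U$
$$
\xi_v \backslash \xi_u \leq \sum_{i=1}^n (v_i-u_i)_+ \, \d_{x_i}
= \sum_{i=1}^n v_i (v_i-u_i) \, \d_{x_i} .
$$
Integrating $\a$ gives
$$
\inf_{\nu \in A} \int \a \, d(\xi_v \backslash \nu)
\leq \min_{u \in U} \langle a, v-u \rangle
= \min_{z \in \conv U} \langle a, v-z \rangle
\leq D_U(v)^{1/2} .
$$
Thus $d_T^\pi(\xi_v,A)^2 \leq D_U(v)$ for all $v$. By the Cauchy--Schwarz inequality
and Theorem~\ref{th:cube},
$$
\sum_{u \in \{0,1\}^n} f(\xi_u)\, g(\xi_{\bar u})
\leq \sum_{u \in U} e^{D_U(\bar u)/4}
\leq \Big( |U| \sum_{v \in \{0,1\}^n} e^{D_U(v)/2} \Big)^{1/2}
\leq 2^n .
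$$
Hence (\ref{eq:split}) is at most $e^{-2\lambda} \sum_n (2\lambda)^n/n! = 1$. This is
(\ref{eq:moment}), and Markov's inequality yields (\ref{eq:LDI}).
\end{proof}

\section{The convex distance}\label{sec:dT}

We close with two remarks on $d_T^\pi$. The first concerns its measurability,
which is already implicit in the statement of (\ref{eq:LDI}). For $x \in E^n$ let
$\xi = \sum_1^n \d_{x_i}$. Every difference $\xi \backslash \nu$ is of the form
$\xi_u$. Therefore $d_T^\pi(\xi,A)$ depends only on which of the $x_i$ coincide, and
on which of the finitely many sets
$$
M_u = \{ x \in E^n : \xi \backslash \nu = \xi_u \mbox{ for some } \nu \in A \} ,
\qquad u \in \{0,1\}^n ,
$$
contain $x$. Writing $\nu = \sum_1^m \d_{y_j}$ shows that $M_u$ is a union over $m$
of projections of Borel subsets of $E^n \times E^m$. Since $E$ is Polish, $M_u$ is
analytic, and analytic sets are universally measurable
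\cite[Theorem 21.10]{Kech}. So the integrals in Section~\ref{sec:poisson} are
defined for the completed measures. The same is true of the expectations, because
the points of $\eta$ can be enumerated measurably.

The second remark is that the Cauchy--Schwarz step loses nothing in the exponent.
Fix $s>0$ and let $A = \{\nu : \nu(E) \leq \lambda - \frac s2 \sqrt\lambda \}$. If
$\eta(E)>0$, the constant function $\a = \eta(E)^{-1/2}$ in (\ref{def:dT}) gives
$$
d_T^\pi(\eta,A) \geq \frac{\eta(E) - \lambda + \frac s2 \sqrt\lambda}{\sqrt{\eta(E)}} .
$$
By the central limit theorem, with a standard Gaussian variable $Z$,
$$
\liminf_{\lambda \to \infty} \ \P(\eta \in A)\, \P(\eta \notin A_s^\pi)
\geq \P( Z > s/2 )^2 .
$$
The right hand side is $e^{-(1+o(1)) s^2/4}$ as $s \to \infty$. Hence $1/4$ cannot
be replaced by a larger constant in Theorem~\ref{th:main}.

\begin{thebibliography}{9}

\bibitem{BaPe}
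S. Bachmann and G. Peccati,
{Concentration bounds for geometric Poisson functionals: Logarithmic Sobolev
inequalities revisited}.
Electron. J. Probab. {\bf 21}, no. 6 (2016)

\bibitem{GHP}
N. Gozlan, R. Herry and G. Peccati,
{Transport inequalities for random point measures}.
J. Funct. Anal. {\bf 281}, 109141 (2021)

\bibitem{Kech}
A. S. Kechris,
{Classical Descriptive Set Theory}.
Graduate Texts in Mathematics 156, Springer-Verlag, New York (1995)

\bibitem{King}
J. F. C. Kingman,
{Poisson Processes}.
Oxford University Press, Oxford (1993)

\bibitem{LaPe}
G. Last and M. Penrose,
{Lectures on the Poisson Process}.
Cambridge University Press, Cambridge (2018)

\bibitem{Pan}
D. Panchenko,
{Symmetrization approach to concentration inequalities for empirical processes}.
Ann. Probab. {\bf 31}, 2068--2081 (2003)

\bibitem{Rei}
M. Reitzner,
{Poisson point processes: large deviation inequalities for the convex distance}.
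Electron. Commun. Probab. {\bf 18}, no. 96, 1--7 (2013)

\bibitem{Tal88}
M. Talagrand,
{An isoperimetric theorem on the cube and the Kintchine--Kahane inequalities}.
Proc. Amer. Math. Soc. {\bf 104}, 905--909 (1988)

\bibitem{Tal95}
M. Talagrand,
{Concentration of measure and isoperimetric inequalities in product spaces}.
Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 81}, 73--205 (1995)

\end{thebibliography}
\end{document}
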